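\documentclass{article}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}

\begin{document}
\title{A Short Proof of the Stabilization Theorem for Chebyshev Permutation Arrays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Let $P(n,d)$ be the largest number of permutations of length $n$ with pairwise Chebyshev distance at least $d$.
Kl{\o}ve, Lin, Tsai and Tzeng proved that, for fixed $r$, $P(d+r,d)$ equals a constant $c_r$ from some point $d_r$ on,
and they bounded $c_r$ and $d_r$. In this paper the whole theorem is derived from one recursive inequality,
obtained by merging two positions. The proof also gives a better bound on $d_r$.
\end{abstract}

\section{Introduction}\label{sec-intro}

A set of permutations of $\{1,\dots,n\}$ is an $(n,d)$ permutation array (PA) if any two of them differ by at least $d$
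in some position. Such arrays correct errors of limited magnitude in flash memories \cite{KLTT,TS}.
Their largest size is denoted by $P(n,d)$.
Kl{\o}ve, Lin, Tsai and Tzeng \cite[Theorem 7]{KLTT} showed that $P(d+r,d)$ is eventually constant in $d$, with explicit
bounds on the constant and on the point where it is reached. Their proof has four steps. A construction shows that the
sequence is nondecreasing. A pigeonhole argument in $2r$ nested rounds shows that it is bounded. A second count limits
the number of positions that hold very small or very large symbols. Finally, the other positions are removed.

Bereg, Haghpanah, Malouf and Sudborough \cite{BHMS} sharpened the last two steps. They shorten a PA by one position, keeping
all of its members, when the length is large compared with the size. This is the earlier argument closest to ours, but it
needs a bound on the size from another source. Upper bounds through ternary strings were studied in \cite{BMS}
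(whose full text we have not seen), and recent exact values are given in \cite{BBMS}.
The quickest replacement we know for the second step is a packing argument, used by Tuza \cite{Tuza} for set pairs and by
K\"orner, Malvenuto and Simonyi \cite[Lemma 1]{KMS} for graph-different permutations. Even with this replacement,
the proof needs one counting argument for the size and another for the length.

In this paper, a single use of the pigeonhole principle does both jobs. We merge two positions and discard the permutations
that obstruct the merge, choosing the positions by averaging, as in the Johnson bound for constant weight codes \cite{Johnson}.
The fraction discarded is at most $r^2/\binom n2$. The size is bounded because these fractions have a finite sum,
and it is constant as soon as the number discarded is less than one.

The proof is in Secs. \ref{sec-not} and \ref{sec-main} and uses no earlier result. Sec. \ref{sec-bounds} gives some consequences.

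\section{Notations}\label{sec-not}

For vectors $u,v$ of the same length, let $d_{\max}(u,v)=\max_k|u_k-v_k|$.
Since $P(d,d)=1$ for all $d$, the case $r=0$ is trivial. We fix $r\ge 1$ and write
\[f(n)=P(n,n-r)\quad\mbox{for }n\ge 2r.\]

A \emph{word} of length $n$ is a vector containing each of $\pm1,\dots,\pm r$ once, together with $n-2r$ zeros.
A \emph{code} is a set of words of the same length with $d_{\max}(u,v)>r$ for any two distinct members $u,v$.

As observed in \cite{KLTT}, only the $r$ smallest and the $r$ largest symbols of a permutation matter.
With $d=n-r$, we rename the symbols as follows:
\[\begin{array}{c|ccc|ccc|ccc}
\mbox{symbol} & 1 & \cdots & r & r+1 & \cdots & d & d+1 & \cdots & d+r\\ \hline
\mbox{name} & -r & \cdots & -1 & 0 & \cdots & 0 & 1 & \cdots & r
\end{array}\]
Two symbols $s<t$ differ by at least $d$ exactly when their names differ by more than $r$. Indeed, either condition forces
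$s\le r$ and $t>d$, and then the names differ by $(t-s-d)+r+1$. Every word comes from a permutation in this way.
Hence $f(n)$ is the largest size of a code of length $n$.

\section{The stabilization theorem}\label{sec-main}

\begin{theorem}
\label{main}
For each $r\ge 1$ there are integers $c_r$ and $d_r$ such that $P(d+r,d)=c_r$ whenever $d\ge d_r$, with
\begin{equation}
\label{bc}
c_r\le 2^{2r}\,(2r)!
\end{equation}
and
\begin{equation}
\label{bd}
\binom{d_r+r}{2}\le r^2c_r,\qquad d_r\le 1+rc_r-r.
\end{equation}
\end{theorem}

Remark. The theorem in \cite{KLTT} has the bounds (\ref{bc}) and $d_r\le 1+(2r-1)c_r-r$.
The latter follows from (\ref{bd}), since $r\le 2r-1$.
\medskip

The proof rests on one lemma.

\begin{lemma}
\label{merge}
If $n>2r$ and $x_n=r^2/\binom n2$, then
\[(1-x_n)f(n)\le f(n-1)\le f(n).\]
\end{lemma}
Proof.
Appending a zero to every word of a code gives the second inequality.

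For the first, take a code of length $n$ and size $f(n)$. Call a pair of positions \emph{mixed} for a word if one of its
two entries there is positive and the other is negative. Each word has exactly $r^2$ mixed pairs. Hence some pair $\{i,j\}$ is
mixed for at most $x_nf(n)$ words of the code. Discard these words.

In each remaining word, merge positions $i$ and $j$ into one position, which receives the entry of larger absolute value
(zero if both are zero). If the other entry is nonzero, write it in place of a zero elsewhere in the word;
there is one since $n>2r$. The result is a word of length $n-1$.

Let $u,v$ be two of the remaining words, with $u_k-v_k>r$, say. Then $u_k>0>v_k$.
If $k\notin\{i,j\}$, these two entries are unchanged, since only zeros are overwritten.
If $k\in\{i,j\}$, then $u_i,u_j\ge 0\ge v_i,v_j$, since the pair is mixed for neither word. The merged entries are then
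\[\max(u_i,u_j)\ge u_k\quad\mbox{and}\quad\min(v_i,v_j)\le v_k.\]
In both cases the new words are at distance more than $r$. So we have a code of length $n-1$ and size at least $(1-x_n)f(n)$.
\qed
\medskip

Proof of Theorem \ref{main}.
For $n>2r$ we have $x_n<1/2$, and
\[\sum_{n>2r}x_n=2r^2\sum_{n>2r}\left(\frac1{n-1}-\frac1n\right)=r.\]
The convex function $4^{-x}$ agrees with $1-x$ at $0$ and $1/2$, so $4^{-x_n}\le 1-x_n$.
Lemma \ref{merge} therefore gives $f(n)\le 4^{x_n}f(n-1)$, and by iteration
\[f(n)\le 4^rf(2r)\le 4^r\,(2r)!.\]
Thus $c_r=\max_nf(n)$ exists and satisfies (\ref{bc}).

Let $N$ be the largest integer with $\binom N2\le r^2c_r$. A word and its negative form a code, so $c_r\ge 2$ and hence $N\ge 2r$.
For $n>N$, Lemma \ref{merge} gives
\[0\le f(n)-f(n-1)\le x_nc_r<1.\]
So the nondecreasing integer sequence $f(n)$ equals $c_r$ for all $n\ge N$. Finally,
$r(N-1)\le\binom N2\le r^2c_r$, so $d_r=N-r$ satisfies (\ref{bd}).
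\qed

\section{Further bounds}\label{sec-bounds}

Lemma \ref{merge} also shows that a bound at one sufficiently large length holds at all lengths.

\begin{corollary}
\label{test}
If $n_0\ge 2r$, and $m$ is an integer with $f(n_0)\le m$ and
\[2r(m+1)<(n_0+1)\,\frac{n_0}{r},\]
then $c_r\le m$.
\end{corollary}
Proof.
Otherwise, take the least $n$ with $f(n)\ge m+1$. Then $n>n_0$, so $x_n(m+1)<1$.
Hence $f(n-1)\ge(1-x_n)(m+1)>m$, contrary to the choice of $n$.
\qed
\medskip

Remark. A criterion of this form was proved in \cite{BHMS}, with the factor $1+\lfloor n_0/(2r-1)\rfloor$ in place of $n_0/r$.

\begin{example}
Let $r=1$. Since $f(2)=2$, Lemma \ref{merge} gives $f(3)\le 3$, and the cyclic shifts of $(-1,0,1)$ attain this bound.
Corollary \ref{test} applies with $n_0=m=3$. Hence $P(d+1,d)=3$ for all $d\ge 2$, which was obtained in \cite{KLTT}
by a case analysis.
\end{example}

The packing argument of \cite{Tuza,KMS} is not needed for Theorem \ref{main}, but it gives a better constant than (\ref{bc}).
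We repeat it in order to combine it with (\ref{bd}).

\begin{corollary}
\label{pack}
We have $c_r\le 4^r$ and $d_r<1+\sqrt2\,r\,2^r-r$.
\end{corollary}
Proof.
Say that $y\in\{-1,1\}^n$ fits a word $u$ if $y_ku_k\ge 0$ for all $k$. Exactly $2^{n-2r}$ vectors fit each word.
No vector fits two words of a code, since these have opposite signs in some position. Hence $f(n)\le 4^r$.
By (\ref{bd}), we get $(d_r+r-1)^2<2r^2c_r\le 2r^24^r$.
\qed

\begin{example}
For $r=3$ we have $c_3\le 64$. Then (\ref{bd}) gives $\binom{d_3+3}{2}\le 576$, that is, $d_3\le 31$.
\end{example}

\section{Conclusion}\label{sec-concl}

Merging two well chosen positions of an $(n,n-r)$ PA costs at most a fraction $r^2/\binom n2$ of its members.
Together with the trivial monotonicity, this proves that $P(d+r,d)$ is eventually constant and gives both bounds of
Kl{\o}ve, Lin, Tsai and Tzeng. It also lowers their bound on $d_r$ from order $rc_r$ to order $r\sqrt{c_r}$.

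\end{document}
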